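# Yeo's theorem without acyclicity, and a counterexample to the single switching cycle conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Guardia, Laurent, Tortora de Falco and Vaux Auclair proved a parametrized Yeo theorem for locally colored graphs with no cusp-free cycle. They also proved a variant in which every maximal connected union of cusp-free cycles must have a special exit edge. We remove these hypotheses: in every locally colored graph, a maximal element of their order lies in a *splitting cell*. This conclusion is best possible and implies both of their theorems. We also show that, for multiplicative-additive proof nets, cells cannot be replaced by any bounded number of cycles. In particular, the single switching cycle conjecture of Hughes and van Glabbeek is false.

## 1. Introduction

### 1.1 Definitions

Graphs are finite and loopless, and may have parallel edges. A path has pairwise distinct vertices and may be trivial. A *local coloring* gives each edge e a color χ(e,x) at each endpoint x, from a finite non-empty set.

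A *cusp* at x consists of two distinct edges with the same color γ at x. In that case (x,γ) is a *cusp-point*. A *pair* is any couple (vertex, color).

Let p = (v,α) be a pair. A path from v *arrives* at v with color α. It arrives at each later vertex x with the color at x of the preceding edge. It is a *p-path* if it leaves each vertex with a color different from its arrival color.

For q = (u,β), write **p ◁ q** if there is a non-trivial p-path P, ending at u with arrival color β, such that no non-trivial q-path ends on P. This is a strict partial order in every locally colored graph [1, Lemma 3.4]. A set 𝒫 of pairs *dominates cusp-points* if every cusp-point belongs to 𝒫 or is ◁-below an element of 𝒫.

The **cells** of G are the classes of the equivalence relation on vertices generated by "lying on a common cusp-free cycle". A cell is either a single vertex on no cusp-free cycle (a *trivial* cell), or the vertex set of a maximal connected union of cusp-free cycles.

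A vertex set X is **splitting** if every cycle that has vertices both in X and outside X has a cusp at a vertex of X. For X = {v} this is the notion of splitting vertex in [1].

The paper [1] also allows edges with fewer than two endpoints. Such edges lie on no path and can only add cusp-points, so our results apply to those graphs too.

### 1.2 Previous results

Yeo [2] proved that a non-empty edge-colored graph without alternating cycles has a vertex v such that each component of G − v is joined to v in at most one color. Equivalent statements and other proofs appear in [3, 4, 5]. The strongest versions I know are the two theorems of Di Guardia, Laurent, Tortora de Falco and Vaux Auclair.

**Theorem A** [1, Theorem 3.6]. *Suppose G has no cusp-free cycle and 𝒫 dominates cusp-points. Then the vertex of every ◁-maximal element of 𝒫 is splitting.*

**Theorem B** [1, Theorem 8.2]. *Suppose each non-trivial cell K has a chosen exit: an edge e from some l ∈ K to some w ∉ K, such that (l,χ(e,l)) is not a cusp-point and (w,χ(e,w)) is one. Suppose 𝒫 dominates cusp-points and contains none of the pairs (l,χ(e,l)). Then the same conclusion holds.*

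The exit hypothesis is restrictive. With two colors, for example, it fails as soon as there is one cusp-free cycle.

### 1.3 New results

**Theorem 1.** *Let G be any locally colored graph.*

1. *If the cell of v is not splitting, then for every color α there is a cusp-point q, lying in a splitting cell, with (v,α) ◁ q.*
2. *If 𝒫 dominates cusp-points and (v,α) is ◁-maximal in 𝒫, then the cell of v is splitting. In particular, v is a splitting vertex if and only if it lies on no cusp-free cycle.*

A cusp-free cycle cannot both meet and leave a splitting set. So every splitting set containing v contains the cell of v, and the cell in part 2 cannot be replaced by anything smaller.

The proof also describes the structure around a maximal pair. Let q = (u,β) and q′ = (u′,β′) be pairs at vertices of one cell K. Write **q ∼ q′** if every q-path of G ending at u′ arrives there with color β′. An *attachment* of a component D of G − K is a pair (u,χ(e,u)), where e joins u ∈ K to D.

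**Theorem 2.** *Let G be any non-empty locally colored graph.*

1. *On each cell, ∼ is an equivalence relation. Distinct pairs at the same vertex are inequivalent.*
2. *There is a splitting cell K such that, for each component of G − K, all its attachments lie in one ∼-class. The cell of any pair that is ◁-maximal among all pairs has this property.*
3. *The cells can be linearly ordered so that every cycle meeting two or more cells has a cusp in the earliest cell it meets.*

Part 2 is Yeo's original statement with no hypothesis: a cell replaces the vertex, and ∼-classes replace the colors.

One may ask whether single cycles can replace cells. For proof nets of multiplicative-additive linear logic, this is the *single switching cycle conjecture* of Hughes and van Glabbeek [6]. Remark 8.6 of [1] refutes a graph-theoretic analogue, and notes that its example cannot be adapted to proof nets. **Theorem 3** in Section 5 refutes the conjecture itself, using four occurrences of &. It also shows that no bounded number of cycles suffices.

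### 1.4 Sources of ideas

When the coloring records membership in a perfect matching, the cells are the elementary components. In that special case the picture in Theorem 2 is known from the Kotzig–Lovász partition, Lovász's cathedral theorem [7, Chapter 5] and Kita's work [8]. I claim no novelty for that case.

Lemmas 2 and 3 adapt Tutte's method of alternating paths [9] to local colorings. Adding edges that create no alternating cycle is an idea used in [7] and [5]. The only outside fact needed for Theorems 1 and 2 is that ◁ is a strict partial order.

## 2. The paths from one pair

The first lemma is [1, Corollary 8.11]. We include its short proof.

**Lemma 1.** *If u and x lie in a cell K, then for every color β there is a (u,β)-path to x inside K.*

*Proof.* Assume u ≠ x. Choose cusp-free cycles C₁, …, Cₘ, each meeting the next, with x ∈ C₁ and u ∈ Cₘ. Put V₀ = {x} and Vᵢ = Vᵢ₋₁ ∪ V(Cᵢ).

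We show by induction on i that, for every y ∈ Vᵢ and every color γ, there is a (y,γ)-path to x inside Vᵢ. If y ∈ Vᵢ ∖ Vᵢ₋₁, one of the two directions around Cᵢ leaves y with a color other than γ. Follow it to its first vertex in Vᵢ₋₁, and continue by induction. ∎

Fix a pair p = (v,α). Let R(x) be the set of arrival colors at x of the p-paths ending at x. Relative to p, call x

- *unreached* if R(x) is empty;
- *forced* if R(x) has exactly one element, denoted φ(x);
- *free* if R(x) has at least two elements.

The vertex v is forced, with φ(v) = α. We will often use:

**(N)** *No free vertex is adjacent to an unreached vertex.*

Indeed, let e join a free vertex x to y. Take a p-path arriving at x with a color other than χ(e,x). Either it contains y, or it extends along e to y.

A *free component* is a component of the subgraph induced by the free vertices.

**Lemma 2.** *Let B be a free component. All neighbors of B outside B are forced. Exactly one of them, called the base b of B, has an edge e to B with χ(e,b) ≠ φ(b).*

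*Proof.* The first statement follows from (N). Call an outside neighbor x a *gate* if it has an edge e to B with χ(e,x) ≠ φ(x). A p-path can step into B only from a gate. Since v ∉ B, a gate exists.

Let P₀ be a shortest p-path ending at a gate, and let b be that gate. Then P₀ contains no other gate, and hence no vertex of B. Call a (b,φ(b))-path *inner* if all its vertices except b lie in B. The path P₀ followed by any inner path is a p-path. Let Y be the set of vertices of B at which some inner path ends. It is non-empty because b is a gate.

*Claim: each y ∈ Y is reached by inner paths with two different arrival colors.*

Let Q be an inner path arriving at y with color γ. Since y is free, some p-path arrives at y with another color. Let S be the final segment of that path, starting at its last vertex b′ outside B. Then b′ is a gate and S is a (b′,φ(b′))-path. If b′ = b, then S is inner and we are done.

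Otherwise let z be the first vertex of Q that lies on S. Then z ∈ B. Suppose Q and S arrive at z with different colors. Follow P₀, then Q up to z, then S backwards to b′. This is a p-path, because P₀ avoids B and b′. It arrives at b′ with a color other than φ(b′), which is impossible.

So Q and S arrive at z with the same color. Then Q up to z, followed by the rest of S, is an inner path arriving at y with a color other than γ. This proves the claim.

By the claim, the argument for (N) applies to inner paths: every neighbor in B of a vertex of Y lies in Y. Hence Y = B.

Finally, suppose b′ ≠ b is a gate, witnessed by an edge e to y ∈ B. Follow P₀, then an inner path arriving at y with a color other than χ(e,y), then e. This p-path arrives at b′ with a color other than φ(b′), a contradiction. ∎

**Lemma 3.** *Let x be forced and let Q be an (x,φ(x))-path. Then Q contains no unreached vertex, and it arrives at each of its forced vertices y with color φ(y). Consequently Q steps into a free component only from its base.*

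*Proof.* We use induction along Q. Suppose the statement holds up to y, and Q continues along e to y′.

Suppose y is forced, so that χ(e,y) ≠ φ(y). Take a p-path P to y.

- If y′ is not on P, then P extends along e, so χ(e,y′) ∈ R(y′).
- If y′ is on P, it is reached. If it were forced with χ(e,y′) ≠ φ(y′), then P up to y′, followed by e, would be a p-path. It would arrive at y with color χ(e,y) ≠ φ(y), which is impossible.

Suppose instead that y lies in a free component B. Then Q has already visited the base of B, so y′ is not the base. By Lemma 2, either y′ ∈ B, or y′ is forced and χ(e,y′) = φ(y′). ∎

**Lemma 4 (no return).** *Let K be the cell of v. If x is forced and some (x,φ(x))-path meets K, then x ∈ K.*

*Proof.* Define a digraph Δ on the forced vertices. It has an arc y → y′ when some non-trivial (y,φ(y))-path ends at y′ and has only free internal vertices. By Lemma 3, such a path arrives with color φ(y′). Its internal vertices, if any, lie in one free component, whose base is y.

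Take a directed cycle of Δ and replace each arc by such a path. These paths are internally disjoint, because each free component has only one base. The resulting cycle arrives at each forced vertex y with color φ(y) and leaves with another color, so it is cusp-free. Therefore **each strong component of Δ lies in one cell**.

Lemma 3 also shows that a (y,φ(y))-path between forced vertices, cut at its forced vertices, gives a directed path in Δ.

Now let Q be an (x,φ(x))-path, stopped at its first vertex y ∈ K. Suppose y is free, and let b be the base of its component. By Lemma 3, b precedes y on Q. By Lemma 1 there is a p-path to y inside K, and by Lemma 3 it also contains b. So b ∈ K, contradicting the choice of y.

Thus y is forced. The digraph Δ has directed paths from v to x (since x is reached), from x to y (by Q), and from y to v (by Lemma 1). Hence x and v lie in one strong component, and x ∈ K. ∎

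## 3. Maximal pairs

In this section, "maximal" means ◁-maximal among all pairs.

**Lemma 5.** *A pair p = (v,α) is maximal if and only if every vertex forced relative to p lies in the cell K of v.*

*Proof.* Suppose p ◁ q = (u,β). Then no q-path ends at v, so u ∉ K by Lemma 1. Also u is forced. Indeed, reversing a p-path that arrives at u with a color other than β would give a q-path to v.

Conversely, suppose some forced vertex lies outside K. Take a p-path to it, and stop at its first forced vertex u ∉ K. Call this path P, and put q = (u,φ(u)).

Suppose a non-trivial q-path Q ends at a vertex y of P. If y is forced, then y ∈ K by the choice of u. If y is free, the base of its component precedes y on both P and Q, by Lemma 3. That base is a forced vertex before u on P, so it lies in K. In both cases Q meets K, contradicting Lemma 4. Hence p ◁ q. ∎

**Lemma 6.** *On each cell, ∼ is an equivalence relation, and distinct pairs at one vertex are inequivalent. Suppose (u,β) ∼ (u′,β′) with u ≠ u′. Then adding an edge uu′, colored β at u and β′ at u′, creates no cusp-free cycle.*

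*Proof.* The only (u,β)-path ending at u is trivial. This gives reflexivity and the statement about pairs at one vertex.

Suppose p ∼ q and p ∼ q′. By Lemma 1, the vertices of q and q′ are reached from p. So they are forced relative to p, with the colors of q and q′ respectively. Lemma 3 then gives q ∼ q′. A reflexive relation with this property is an equivalence relation.

Finally, deleting the new edge from a cusp-free cycle through it would leave a (u,β)-path arriving at u′ with a color other than β′. ∎

**Lemma 7.** *Let p be maximal, let K be its cell, and let D be a component of G − K. Relative to p, the vertices of D are all free or all unreached. The attachments of D are pairwise equivalent. If D is unreached, they are equivalent to p.*

*Proof.* We first observe:

(†) *If r is a pair at a vertex of K and all of D is unreached relative to r, then r ∼ (u,β) for every attachment (u,β) of D.*

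Indeed, an r-path arriving at u with a color other than β would extend into D.

By Lemma 5, D has no forced vertex relative to p. By (N), it is entirely unreached or entirely free. In the first case, apply (†) with r = p.

Suppose D is entirely free relative to p. Then for every y ∈ D and every color γ, some (y,γ)-path meets K: reverse a p-path that arrives at y with a color other than γ.

Choose an edge e from u ∈ K to z ∈ D, and classify the vertices afresh relative to r = (u,χ(e,u)). By the previous paragraph and Lemma 4 applied to r, no vertex of D is forced.

The vertex z is not free either. Otherwise an r-path arriving at z with a color other than χ(e,z) would form a cusp-free cycle with e, and z would lie in K. So z is unreached. By (N), all of D is unreached relative to r. Now apply (†) and Lemma 6. ∎

Lemma 7 controls one passage of a cycle outside K. A cycle may leave K many times, so we remove these passages one at a time.

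**Proposition 8.** *The cell of a maximal pair is splitting.*

*Proof.* Suppose not. Then there are a graph G, a maximal pair p with cell K, and a cycle C that meets K, leaves K, and has no cusp in K.

An *excursion* is a segment of C whose ends lie in K and whose interior is non-empty and avoids K. Its two ends may coincide. Among all counterexamples (G,p,C), choose one with the fewest excursions. The words forced, free and unreached refer to p.

If C has no unreached vertex, delete all unreached vertices from G. This changes neither C nor the p-paths. It does not change K either, because all of K is reached and every cusp-free cycle meeting K lies in K. By Lemma 5, p stays maximal. We may therefore assume one of the following.

- **(i)** C has an excursion T through an unreached component of G − K.
- **(ii)** Every vertex outside K is free. In this case let T be any excursion.

The end edges of T give attachments q and q′ of one component of G − K. By Lemma 7, q ∼ q′. If they were at the same vertex, they would be equal by Lemma 6, and C would have a cusp in K. So their vertices are distinct.

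Form G′ by adding an edge f between these two vertices, with the colors of q and q′. By Lemma 6, G′ has the same cusp-free cycles as G, and hence the same cells.

We check by Lemma 5 that p is maximal in G′.

- In case (i), Lemma 7 gives p ∼ q and p ∼ q′. Every p-path of G to an end of f therefore arrives with the color that f has there. So no p-path of G′ uses f, and the forced vertices are unchanged.
- In case (ii), the vertices outside K stay free.

Replace T by f in C. This gives a cycle C′ of G′ with no cusp in K and one fewer excursion. If C′ lies in K, it is a cusp-free cycle through f, which is impossible. Otherwise (G′,p,C′) contradicts our minimal choice. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** (1) Delete all bridges of G, and let H be the component of v in what remains. Every cycle meeting H lies in H, and so does every path between two vertices of H. So the cells in H, whether they are splitting, and the order ◁ between pairs of H are the same in H as in G. We work in H, which has no bridge.

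By Proposition 8, (v,α) is not maximal. Choose a maximal pair q = (u,β) with (v,α) ◁ q, witnessed by a path P. The cell L of u is splitting, by Proposition 8. It remains to show that q is a cusp-point.

Let e be the last edge of P, from z to u, so that χ(e,u) = β. No q-path ends at z, so z ∉ L by Lemma 1. Let D be the component of H − L containing z. Since e is not a bridge, another edge e′ joins D to L. Let q′ = (u′,β′) be its attachment. By Lemma 7, q′ ∼ q.

- If u′ = u, then β′ = β, so e and e′ form a cusp at u.
- If u′ ≠ u, Lemma 1 gives a non-trivial q′-path to u inside L. It arrives with color β, since q′ ∼ q. Its last edge differs from e, and so forms a cusp with e.

In both cases q is a cusp-point.

(2) If the cell of v were not splitting, part 1 would give a cusp-point above (v,α). Domination and transitivity would then give an element of 𝒫 above (v,α), a contradiction. If v lies on no cusp-free cycle, its cell is {v}, so v is splitting. The converse is immediate. ∎

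**Proof of Theorem 2.** Part 1 is Lemma 6. Part 2 follows from Lemma 7 and Proposition 8, since maximal pairs exist.

For part 3, take a splitting cell K₁. The cells of G − K₁ are the other cells of G. Take a splitting cell K₂ of G − K₁, and continue. A cycle whose earliest cell is Kᵢ lies in G − K₁ − ⋯ − Kᵢ₋₁. If it meets another cell, it therefore has a cusp in Kᵢ. ∎

**Theorems A and B follow.** In Theorem A every cell is trivial, so Theorem 1 applies directly.

For Theorem B, let p be maximal in 𝒫. By Theorem 1 it suffices to show that its cell K is trivial. We argue as in [1, Lemmas 8.12 and 8.13]. Suppose K is non-trivial, with exit e from l to w.

Take a p-path to l inside K. It does not arrive with color χ(e,l), because (l,χ(e,l)) is neither p nor a cusp-point. So it extends along e to the cusp-point q = (w,χ(e,w)).

If a q-path met K, we could stop it at its first vertex in K, continue to l by Lemma 1, and close up with e. This would be a cusp-free cycle through l and w, although w ∉ K. Hence p ◁ q. By domination, this contradicts the maximality of p.

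## 5. The single switching cycle conjecture

### 5.1 Statement

We recall the cut-free proof nets of [6]; see also [1, Section 9]. A sequent is viewed as a forest of formula trees, with roots at the bottom.

A *&-resolution* deletes one argument of each &. An *additive resolution* deletes one argument of each & and each ⊕. A *linking* partitions the leaves of an additive resolution into dual pairs, called *links*. It is *on* a &-resolution if that resolution contains all its leaves.

Let Λ be a set of linkings.

- Λ *toggles* a &-vertex w if both arguments of w occur in additive resolutions of linkings in Λ.
- A link *depends on w in Λ* if it belongs to λ ∖ λ′ for some λ, λ′ ∈ Λ such that w is the only & toggled by {λ,λ′}.
- The graph G_Λ is the union of the additive resolutions and links of Λ, together with *jumps*. There is a jump edge to w from each leaf of each link that depends on w in Λ.

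The *switch edges* of a &- or ⅋-vertex are its argument edges and the jumps to it. A *switching cycle* uses at most one switch edge of each such vertex.

Hughes and van Glabbeek proved that a set θ of linkings comes from a sequent calculus proof if and only if it satisfies these three conditions.

- **(P1)** Exactly one linking of θ is on each &-resolution.
- **(P2)** For each λ ∈ θ, deleting one argument edge of each ⅋ from G_{λ} always gives a tree.
- **(P3)** Every Λ ⊆ θ with |Λ| ≥ 2 toggles a & that lies on no switching cycle of G_Λ.

With the mix rules, "tree" becomes "forest". Consider two weakenings of (P3), each required for every Λ ⊆ θ with |Λ| ≥ 2.

- **(P3ₖ)** For every union Ω of at most k switching cycles of G_Λ, Λ toggles a & outside Ω.
- **(P3conn)** For every connected union Ω of switching cycles of G_Λ, Λ toggles a & outside Ω.

The single switching cycle conjecture says that (P3) can be replaced by (P3₁).

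**Theorem 3.**

1. *For every k ≥ 1 there is a set of linkings, on a sequent with k + 3 occurrences of &, that satisfies (P1), (P2) and (P3ₖ) but not (P3). So the conjecture is false, with or without mix.*
2. *Given (P1) and either version of (P2), conditions (P3) and (P3conn) are equivalent.*

With at most k occurrences of &, (P3ₖ) implies (P3): if (P3) fails, choose one cycle through each toggled &. So the number k + 3 is within two of the smallest possible. Part 2 is a complement obtained by the method of [6, Lemma 4.32]. It shows that the conjecture becomes true when connected unions of cycles replace single cycles.

### 5.2 The counterexample

Put n = k + 1 and I = {a, b, 1, …, n}. Divide I into three *groups*: group a is {a}, group b is {b}, and group c is {1, …, n}. For z ∈ {0,1}^I define

$$
\begin{aligned}
f_a(z)&=z_b\wedge z_1\wedge\dots\wedge z_n,\\
f_b(z)&=z_a\wedge\neg z_1\wedge\dots\wedge\neg z_n,\\
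f_c(z)&=\neg z_a\wedge\neg z_b .
\end{aligned}
$$

Each f_g depends on exactly the variables outside group g. For n = 1 this is, up to relabeling, the three-party process without causal order of Araújo–Feix and Baumeler–Wolf [10].

**Lemma 9.** *Let Z ⊆ {0,1}^I with |Z| ≥ 2, and let J be the set of coordinates that are non-constant on Z. Then either J = I, or J meets a group g such that f_g is constant on Z.*

*Proof.* Suppose f_g is non-constant on Z for every group g that meets J. The set J is non-empty, and f_g ignores group g, so J meets at least two groups. In particular it contains a or b.

If J meets group c and contains a, then f_c and f_a both take the value 1 on Z. So z_b takes both values, and b ∈ J. Likewise, if J meets group c and contains b, then a ∈ J. Thus a, b ∈ J in every case.

Hence f_a and f_b both take the value 1 on Z. So each of z₁, …, zₙ takes both values, and J = I. ∎

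**Proof of Theorem 3(1).** Take distinct atoms X_t for t ∈ I, and Y_a, Y_b, Y_c. With any bracketing, put

- U = X_a^⊥ ⊗ X_b^⊥ ⊗ X₁^⊥ ⊗ ⋯ ⊗ Xₙ^⊥,
- W_a = X_a & X_a and W_b = X_b & X_b,
- W_c = (X₁ & X₁) ⅋ ⋯ ⅋ (Xₙ & Xₙ).

The sequent is

> ⊢ U, W_a ⊗ (Y_a ⊕ Y_a), Y_a^⊥, W_b ⊗ (Y_b ⊕ Y_b), Y_b^⊥, W_c ⊗ (Y_c ⊕ Y_c), Y_c^⊥.

It has n + 2 = k + 3 occurrences of &. Write w_t for the & in X_t & X_t. Write ⊗_g and ⊕_g for the displayed connectives of W_g ⊗ (Y_g ⊕ Y_g). The *Y_g-leaves* are Y_g^⊥ and the two copies of Y_g. Number the two copies of each X_t, and of each Y_g, by 0 and 1.

For z ∈ {0,1}^I, let λ_z link each X_t^⊥ to copy z_t of X_t, and each Y_g^⊥ to copy f_g(z) of Y_g. Let θ be the set of all λ_z.

*(P1) holds.* The &-resolutions correspond to the vectors z, and λ_z is the only linking of θ on resolution z.

*(P2) holds.* Fix λ_z and keep one argument edge of each ⅋. Start from the tree of U, and attach each path X_t^⊥ – X_t – w_t. Add the ⅋-vertices from top to bottom, each by its one remaining argument edge. Finally attach each path ⊗_g – ⊕_g – Y_g – Y_g^⊥ to the root of W_g. This builds the whole graph by adding pendant vertices, so it is a tree.

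*(P3) fails.* Let s and t lie in different groups g and h. Since f_g depends on z_t, every Y_g-leaf has a jump to w_t in G_θ. Similarly every Y_h-leaf has a jump to w_s.

Go from w_s down to ⊗_g, up through ⊕_g to a copy of Y_g, and jump to w_t. Then go down to ⊗_h, up through ⊕_h to a copy of Y_h, and jump to w_s. This is a switching cycle. So every & lies on a switching cycle of G_θ, and (P3) fails for Λ = θ.

*(P3ₖ) holds.* Let Λ = {λ_z : z ∈ Z} with |Z| ≥ 2. It toggles exactly the w_t with t ∈ J, where J is as in Lemma 9. We use the following fact.

(∗) *If t is in group g, a switching cycle of G_Λ through w_t contains the whole branch from w_t down to ⊗_g, and the edge from ⊗_g to ⊕_g.*

Indeed, the cycle must use the edge below each & or ⅋ that it visits, since all other edges there are switch edges. The root ⊗_g has degree two.

Suppose J = I. By (∗), a switching cycle through two of w₁, …, wₙ would use both argument edges of the ⅋ where their branches meet. This is forbidden. So any k switching cycles miss one of these k + 1 toggled vertices.

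Suppose J ≠ I. By Lemma 9, some t ∈ J lies in a group g with f_g constant on Z. All linkings of Λ then have the same link on Y_g^⊥, so no Y_g-leaf has a jump in G_Λ. The edge from ⊗_g to ⊕_g is therefore a bridge of G_Λ. By (∗), the toggled vertex w_t lies on no switching cycle at all. ∎

The same proof works for the graphs of [1], where each link is subdivided by an axiom vertex and jumps start from that vertex.

### 5.3 Connected unions suffice

**Proof of Theorem 3(2).** Clearly (P3) implies (P3conn). Assume (P1), (P2) and (P3conn).

Consider the cube of all vectors z choosing an argument of every & in the sequent. By (P1), each z determines a linking λ_z ∈ θ. For λ ∈ θ, we have λ_z = λ exactly when z agrees with the choices made by λ. In particular, two distinct linkings of θ toggle some &.

A *face* F is obtained by fixing some coordinates. Put θ_F = {λ_z : z ∈ F}, and write G_F for its graph. The set θ_F toggles no fixed coordinate. Moreover:

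(‡) *A link depends on w in θ_F if and only if it lies in λ_z ∖ λ_{z′} for some z, z′ ∈ F that differ only at w.*

Indeed, if two linkings of θ_F toggle only w, their choices extend to such z and z′. Conversely, such linkings λ_z and λ_{z′} are distinct, and can toggle only w.

Suppose (P3) fails for Λ. Fix each coordinate not toggled by Λ, compatibly with all linkings in Λ. For the resulting face F, the set θ_F contains Λ and toggles the same vertices. So every & toggled by θ_F lies on a switching cycle of G_F.

*Claim: every connected union Ω of switching cycles of G_F has a jump in G_F from one of its leaves to a & outside Ω.*

Take a minimal face E ⊆ F with Ω ⊆ G_E. By (P2), |θ_E| ≥ 2. By (P3conn), θ_E toggles some w ∉ Ω. Let E′ be obtained from E by fixing the coordinate w.

Suppose G_E has no jump from Ω to w. By (‡), for each link with a leaf in Ω, its membership in λ_z does not depend on z_w when z ∈ E. So every link of Ω lies in G_{E′}. By (‡) again, so does every jump of Ω, since its target is not w.

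A forest edge e of Ω lies on a cycle of Ω. That cycle must leave the subtree above e through a link or a jump. So this subtree has a vertex in G_{E′}, and therefore e lies in G_{E′}. Thus Ω ⊆ G_{E′}, contradicting minimality. This proves the claim.

Now color G_F locally. At each & and ⅋, give all its switch edges one color. Give all remaining edge ends new, pairwise distinct colors. The cusp-free cycles are then the switching cycles.

By the claim, each non-trivial cell has a jump to a & outside it. That & is toggled, so it lies in another non-trivial cell. Following such jumps gives a cyclic sequence of at least two distinct cells.

In each of these cells, Lemma 1 continues the incoming jump, without a cusp, to the leaf where the outgoing jump starts. There are no cusps at leaves. We obtain a cusp-free cycle meeting two different cells, a contradiction. ∎
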